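\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand*\smat[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Size and zeros of the basis functions]{A short route to the size and the
zeros of the basis functions of Fourier interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berghaus, Bondarenko, Radchenko, Seip, and Sun estimated the basis functions of
the Radchenko--Viazovska interpolation formula and counted their extraneous
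zeros. We give a short proof of their theorem on zeros, with stronger
conclusions in three of its four parts. The proof rests on one contour shift,
which writes the underlying modular forms as finite Poincar\'e sums with a small
remainder. It uses neither Kloosterman sums nor spectral theory. The same device
gives their pointwise estimates on the positive axis, in which two numerical
constants have to be adjusted.
\end{abstract}

\maketitle

\section{Introduction}

The functions studied in this paper come from the following theorem of Radchenko
and Viazovska \cite{RV}, in which
$\widehat f(\xi):=\int_\R f(x)e^{-2\pi i\xi x}dx$.

\begin{theoremA}
There are even Schwartz functions $a_n\colon\R\to\R$ such that
\[ f(x)=\sum_{n\ge0}f(\sqrt n)\,a_n(x)
       +\sum_{n\ge0}\widehat f(\sqrt n)\,\widehat{a_n}(x) \]
for all even Schwartz functions $f$ and all real $x$.
\end{theoremA}

Put $f_n(x):=a_n(\sqrt x)+\widehat{a_n}(\sqrt x)$. This extends to an entire
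function, real on $\R$, with $f_n(m)=\delta_{n,m}$ for integers $m\ge0$. The
zeros of $f_n(z)/\sin\pi z$ are called extraneous. Throughout, $n\ge1$, and
implied constants do not depend on $n$.

Bondarenko, Radchenko, and Seip \cite{BRS} proved that
$f_n(x)\ll n^{1/4}(1+\log^2n)$ for $x\ge0$. Berghaus, Bondarenko, Radchenko,
Seip, and Sun \cite{BBRSS} then found how the size of $f_n(x)$ depends on $x$,
and used this to count the extraneous zeros. Our purpose is to simplify the
proof of their theorem on zeros, Theorem~\ref{thm:zeros} below, together with
that of the two size estimates behind it. The first of these is
\cite[Thm.~1.1]{BBRSS}.

\begin{theorem}[Small real values]\label{thm:small}
For $x\ge0$ we have $f_n(x)\ll(1+\log^2n)\,n^{1/4}(1+x)^{-1/4}$.
\end{theorem}

For larger arguments $f_n$ is governed by the special function
$\Phi:=\Phi_0$ of \cite{BBRSS}, where
\[ \Phi_\alpha(w):=\sum_\mu \frac{e^{\pi i\alpha\mu^2-2\pi\mu w}}{\mu},
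   \qquad \re w>0 . \]
Here and below, $\mu$ runs through the numbers $\sqrt{2\nu+3/4}$,
$\nu=0,1,2,\dots$. The continuation of $\Phi$ to $\C\setminus\{0\}$ is given in
Lemma~\ref{lem:Phi}.

\begin{theorem}[Large values]\label{thm:large}
For $\eps>0$ and $\re\sqrt z\ge(\frac13+\eps)\sqrt n$ we have
\begin{equation}\label{eq:approx}
 \frac{\sqrt n\,f_n(z)}{\sin\pi(z-n)}
 =\Phi(\sqrt z-\sqrt n)+O_\eps\big(e^{-\pi\sqrt3(\re\sqrt z-\sqrt n/3)}\big).
\end{equation}
For real $x$ and $w:=\sqrt x-\sqrt n$ we have
\begin{equation}\label{eq:three}
 \frac{\sqrt n\,f_n(x)}{\sin\pi(x-n)}=
 \begin{cases}
  O\big(\big(\frac{n-x}{\sqrt n}\big)^{0.218}\big), & n/8\le x<n-\sqrt n,\\[4pt]
  \frac1{2\pi w}+O(1), & |x-n|\le\sqrt n,\\[4pt]
  c_ne^{-\pi\sqrt3\,w}+O\big(e^{-\pi\sqrt{11}\,w}\big), & x>n+\sqrt n,
 \end{cases}
\end{equation}
where $c_n=2/\sqrt3+O(e^{-2\pi\sqrt{n/3}})$ does not depend on $x$.
\end{theorem}

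Formula \eqref{eq:approx} is \cite[Lem.~4.1]{BBRSS}, with an error term smaller
by a factor $\sqrt n$. Formula \eqref{eq:three} is \cite[Thm.~1.2]{BBRSS} with
two changes. First, that theorem has $1$ in place of $c_n$, which cannot be
right, as one sees by letting $x\to\infty$. Second, it has the exponent $0.216$,
and \emph{we do not prove the bound with this exponent}. It is obtained in
\cite{BBRSS} from the exponent pair
$(\frac{4742}{38463}+\eps,\frac{35371}{51284}+\eps)$, quoted from
\cite[Lem.~1.1]{TY}, where however the second numerator is $35731$. With the
correct pair, the computation in \cite{BBRSS} gives $0.2178\ldots$, as does
ours. Neither change affects the count of zeros.

We come now to the main result. As in \cite{BBRSS}, let
\[ \Delta(x,n):=\{z:\ 0<\re z\le n,\ \ 3\le\re(\sqrt z-\sqrt n)^2\le x,\ \
   |\im(\sqrt z-\sqrt n)^2|\le\log n\}. \]

\begin{theorem}[Extraneous zeros]\label{thm:zeros}
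There is an absolute constant $x_0$ such that, for all large $n$, the function
$f_n(z)/\sin\pi z$ has
\begin{itemize}
\item[(i)] $x+O(1)$ zeros in $\Delta(x,n)$ if $3<x\le n/2$;
\item[(ii)] $\gg\sqrt x$ real zeros in $\Delta(x,n)$ if $x_0\le x\le n/2$;
\item[(iii)] $\gg x$ nonreal zeros in $\Delta(x,n)$ if $x_0\le x\le n/2$;
\item[(iv)] $2\sqrt{rn}-r+O(\log n)$ zeros with $0\le\re z\le r$ and
 $|\im z|\le r$ if $1\le r\le n/8$.
\end{itemize}
\end{theorem}

This contains \cite[Thm.~1.5]{BBRSS}, where the counts in (ii), (iii), and (iv)
are $\gg\sqrt x/\log^2n$, $\gg x^{0.784}$, and $\asymp\sqrt{rn}$.

The function $f_n$ is an integral transform of a modular form $g_n$ of weight
$3/2$. The argument in \cite{BBRSS} starts from exact Rademacher formulas for
the coefficients of $g_n$. Since the Poincar\'e series does not converge
absolutely in this weight, these require the continuation of Maass--Poincar\'e
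series and the bounds for sums of Kloosterman sums from \cite{RS}. Small
arguments are treated separately, by the method of \cite{BRS} and a global bound
for $f_n$ in $\C$.

We replace all of this by Lemma~\ref{lem:main}, which stops the Poincar\'e series
after finitely many terms. It comes from lowering the contour in Cauchy's formula
for the generating function of the $g_n$. Duke and Jenkins \cite{DJ} (see also
\cite{GJ}) lowered such a contour to a fixed height in order to locate zeros of
modular forms. We go down as far as height $1/n$ and average over the height.
The poles then become integrable, and the remainder can be estimated by absolute
values.

Several ideas are taken over from \cite{BBRSS}: the termwise Laplace transform
that produces $\Phi$, the functional equation of $\Phi$ and the use of exponent
pairs, the convexity argument for (i), the comparison of signed and absolute
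integrals for (ii), and the fact that large values force nonreal zeros. In (iii)
we find large values by almost periodicity, so that no moment estimate is
needed. The only exponential sum estimates used for Theorem~\ref{thm:zeros} are
the first and second derivative tests. We do not use or reprove the mean square
bound and the global estimates in \cite[Thms.~1.3 and 1.4]{BBRSS}.

\subsection*{Outline of the paper}
Section~\ref{sec:def} lists what we need from \cite{RV}, and
Section~\ref{sec:poincare} proves the main lemma. In Section~\ref{sec:Phi} we
apply it at the cusp $1$ and obtain Theorem~\ref{thm:large}. Items (i)--(iii) of
Theorem~\ref{thm:zeros} follow in Section~\ref{sec:zeros}. In
Section~\ref{sec:small} we apply the lemma on the unit semicircle and obtain
Theorem~\ref{thm:small} and item (iv).

\section{Definitions}\label{sec:def}

The material in this section is from \cite[\S\S2--4]{RV}. We write
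$\ee(t):=e^{2\pi it}$ and take principal branches of all powers.

\subsection{The modular forms $g_n$}
Let $S=\smat0{-1}10$ and $T=\smat1101$. The theta group
$\Gamma=\langle S,T^2\rangle$ consists of the elements of
$\mathrm{PSL}_2(\Z)$ congruent to the identity or to $S$ modulo $2$. With
$\Gamma_\infty=\langle T^2\rangle$, a coset in $\Gamma_\infty\backslash\Gamma$ is
determined by its bottom row $\pm(c,d)$, and $c+d$ is odd. The functions
\[ \theta(\tau):=\sum_{k\in\Z}e^{\pi ik^2\tau},\qquad
   \theta_2(\sigma):=\sum_{k\in\Z}e^{\pi i(k+1/2)^2\sigma}
   =(\sigma/i)^{-1/2}\,\theta(1-1/\sigma) \]
have no zeros in the upper half-plane $\HH$, and
$\Theta(\tau):=|\theta(\tau)|(\im\tau)^{1/4}$ is $\Gamma$-invariant.

Let $\lambda$ be the modular lambda function and
$J:=16/(\lambda(1-\lambda))$, the reciprocal of the function called $J$ in
\cite{RV}. Then $J$ maps $\Gamma\backslash\HH$ bijectively onto
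$\C\setminus\{0\}$. At the two cusps, $J(\tau)\sim e^{-\pi i\tau}$ and
$J(1-1/\tau)\sim-2^{12}e^{2\pi i\tau}$ as $\im\tau\to\infty$. Moreover
$J'=-\pi i\theta^4(1-2\lambda)J$ and $(1-2\lambda)^2=1-64/J$. Writing
$w=J(\tau)$ and $\ell(w):=1+\big|\log|w|\big|$, we therefore have
\begin{equation}\label{eq:Theta}
 \Theta(\tau)\asymp\ell(w)^{1/4}\min(1,|w|)^{1/8},\qquad
 |J'(\tau)|\im\tau=\pi\,\Theta(\tau)^4\,|w(w-64)|^{1/2}.
\end{equation}

The form $g_n$ is $\theta^3$ times a polynomial in $J$. By \cite[Thm.~3]{RV}, for
fixed $\zeta$ in $\HH$ and large $\im\tau$,
\begin{equation}\label{eq:K}
 \sum_{n\ge0}g_n(\zeta)e^{\pi in\tau}=K(\tau,\zeta)
 :=\frac i\pi\,\frac{\theta(\zeta)^3}{\theta(\tau)^3}\,
   \frac{J'(\tau)}{J(\tau)-J(\zeta)} .
\end{equation}

\subsection{Integral formulas for $f_n$}
Let $\cC$ be the unit semicircle in $\HH$, oriented from $-1$ to $1$. Then
\begin{equation}\label{eq:circle}
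 f_n(z)=\frac12\int_\cC g_n(\zeta)e^{\pi iz\zeta}d\zeta,\qquad z\in\C .
\end{equation}
Opening $\cC$ into two vertical rays gives
\begin{equation}\label{eq:laplace}
 f_n(x)=\sin\pi x\int_0^\infty g_n(1+it)e^{-\pi xt}dt,\qquad x>n .
\end{equation}

\section{A truncated Poincar\'e series for $g_n$}\label{sec:poincare}

We will use a standard count (compare \cite[Lem.~2.10]{Iw}): for $\tau$ in $\HH$
and $0<Y\le1$,
\begin{equation}\label{eq:count}
 \#\{\gamma\in\Gamma_\infty\backslash\Gamma:\ \im\gamma\tau\ge Y\}\le\pi/Y .
\end{equation}
Indeed, the bottom rows are primitive lattice points in the ellipse
$|c\tau+d|^2\le\im\tau/Y$, of area $\pi/Y$. If there are $N\ge2$ pairs
$\pm(c,d)$, then consecutive points form with the origin $2N$ nonoverlapping
triangles in the ellipse, each of area at least $1/2$.

For $y>0$ we define $R_y$ by
\begin{equation}\label{eq:poincare}
 g_n(\zeta)=\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma\\
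 \im\gamma\zeta>y}}p_\gamma(\zeta)+R_y(\zeta),\qquad
 p_\gamma(\zeta):=\frac{\theta(\zeta)^3}{\theta(\gamma\zeta)^3}\,
 e^{-\pi in\gamma\zeta}.
\end{equation}

\begin{lemma}\label{lem:main}
For $\zeta$ in $\HH$ and $1/n\le Y\le1$, the mean value of $|R_y(\zeta)|$ over
$Y\le y\le Y+1/n$ is
\[ \ll nY^{3/4}e^{\pi nY}W(\zeta),\qquad\text{where}\quad
   W(\zeta):=|\theta(\zeta)|^3+\frac{(\im\zeta)^{-3/4}}{\ell(J(\zeta))}. \]
\end{lemma}

\begin{proof}
By \eqref{eq:K}, $g_n(\zeta)=\frac12\int K(\tau,\zeta)e^{-\pi in\tau}d\tau$,
taken over a high horizontal segment of length~$2$. The integrand is
$2$-periodic, and its poles are the points $\gamma\zeta$, with residues
$\frac i\pi p_\gamma(\zeta)$. (If $\zeta$ is an elliptic point, the residues are
doubled, but each pole belongs to two cosets.) Lowering the segment, we get for
all but finitely many $y\ge Y$
\[ R_y(\zeta)=\frac12\int_{-1+iy}^{1+iy}K(\tau,\zeta)e^{-\pi in\tau}d\tau . \]
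The mean value is thus $\ll ne^{\pi nY}$ times the area integral of
$|K(\tau,\zeta)|$ over the box $-1\le\re\tau<1$, $Y\le\im\tau\le2Y$. We
substitute $w=J(\tau)$. By \eqref{eq:count}, each $w$ has at most $\pi/Y$
preimages in the box. With $w_0:=J(\zeta)$ and $m$ denoting area measure,
\eqref{eq:Theta} gives
\[ |K(\tau,\zeta)|\,dm(\tau)
  =\frac{|\theta(\zeta)|^3(\im\tau)^{7/4}\,dm(w)}
        {\pi^2\,\Theta^7\,|w(w-64)|^{1/2}\,|w-w_0|}. \]
Hence the mean value is $\ll nY^{3/4}e^{\pi nY}|\theta(\zeta)|^3I$, where
\[ I:=\int_\C\frac{\ell(w)^{-7/4}\min(1,|w|)^{-7/8}}
                  {|w(w-64)|^{1/2}\,|w-w_0|}\,dm(w). \]

The annulus $1\le|w|\le100$ contributes $O(1)$ to $I$, since the singularities
there have total order $3/2<2$. So does the region $|w|>100$. Indeed, where
$|w-w_0|\ge|w|/2$, the integrand is $\ll\ell(w)^{-7/4}|w|^{-2}$. The remaining
points lie in the disc $|w-w_0|<|w_0|$, and there the integrand is
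$\ll|w_0|^{-1}|w-w_0|^{-1}$.

For $|w|<1$ we put $w=w_0t$ and use $\ell(w_0)\le\ell(w)\ell(t)$. This part of
$I$ is
\[ \ll|w_0|^{-3/8}\ell(w_0)^{-7/4}
   \int_\C\frac{\ell(t)^{7/4}\,dm(t)}{|t|^{11/8}\,|t-1|}
   \ll|w_0|^{-3/8}\ell(w_0)^{-7/4}. \]
Since $|\theta(\zeta)|^3\ll(\im\zeta)^{-3/4}\ell(w_0)^{3/4}|w_0|^{3/8}$ by
\eqref{eq:Theta}, we conclude that $|\theta(\zeta)|^3I\ll W(\zeta)$.
\end{proof}

\section{Approximate formula for $f_n$ and the functions $\Phi_\alpha$}
\label{sec:Phi}

\subsection{Analytic continuation}
For $\alpha$ in $\{0,\pm\frac13\}$ and $k$ in $\Z$, write $\beta=k+\alpha$ and
$\omega=e^{\pi i\operatorname{sgn}(\beta)/4}$, and set
\[ \Psi_\alpha(u):=\sum_{k:\ \beta\ne0}
   \omega\,\ee(-\tfrac{3k}8)\,|\beta|^{-1/2}e^{\pi iu/\beta}. \]
In particular,
\[ \Psi(u):=\Psi_0(u)=\sum_{k\ge1}\frac{2\cos\varphi_k(u)}{\sqrt k},\qquad
   \varphi_k(u):=\pi\Big(\frac{3k-1}4-\frac uk\Big). \]

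\begin{lemma}\label{lem:Phi}
The series $\Psi_\alpha$ converge locally uniformly in $\C$. The functions
$\Phi(w)-1/(2\pi w)$ and $\Phi_{\pm1/3}(w)$ extend to entire functions, and
\begin{equation}\label{eq:feq}
 \Phi_\alpha(w)+\Phi_\alpha(-w)=\Psi_\alpha(w^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $w>0$. Extend $t^{-1/2}e^{\pi i\alpha t-2\pi w\sqrt t}$ by zero to $t\le0$
and periodize it with period $2$. The resulting function is locally integrable,
smooth near $t=3/4$, and equal to $\Phi_\alpha(w)$ at that point. Its Fourier
series therefore converges there, and we get
\[ \Phi_\alpha(w)=\sum_{k\in\Z}\ee(-\tfrac{3k}8)
   \int_0^\infty e^{\pi i\beta r^2-2\pi wr}dr . \]
If $\beta=0$, the integral is $1/(2\pi w)$. Otherwise, rotating the ray turns it
into the entire function
$\omega\int_0^\infty e^{-\pi|\beta|r^2-2\pi\omega wr}dr$. Any sum of
$\ee(-\frac{3k}8)e^{-\pi|\beta|r^2}$ over consecutive $k$ with $|\beta|\ge b\ge1$
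is $O(e^{-\pi br^2})$, being geometric with ratio at distance at least $1$ from
$1$. Hence both tails of the series converge locally uniformly for $w$ in $\C$.
Adding the terms for $w$ and $-w$ completes the Gaussian integral, whose value
is $\omega|\beta|^{-1/2}e^{\pi iw^2/\beta}$.
\end{proof}

\subsection{The approximate formula}
The function
\[ A(s):=\frac{\sqrt n\,f_n(s^2)}{\sin\pi(s^2-n)} \]
is analytic for $\re s>0$, except for a pole at $\sqrt n$. Formula
\eqref{eq:approx} covers $\Delta(x,n)$ only when $x<4n/9$. To reach $x=n/2$, we
keep two more terms.

\begin{lemma}\label{lem:approx}
There are constants $\chi_\pm=\chi_\pm(n)$ of modulus $1$ such that, for
$\re s\ge\sqrt n/4$,
\[ A(s)=\Phi(s-\sqrt n)+\sum_\pm\frac{\chi_\pm}{\sqrt3}\,
   \Phi_{\pm1/3}\Big(s-\frac{\sqrt n}3\Big)+E(s), \]
where $E$ is analytic and $E(s)\ll n^{3/2}e^{-\pi\sqrt3(\re s-\sqrt n/5)}$.
\end{lemma}

\begin{proof}
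Let $M_0=\smat1{-1}10$, $\zeta=M_0\sigma=1-1/\sigma$, and $v=\im\sigma$. Since
$g_n/\theta^3$ is a polynomial in $J$, there is an expansion
\[ \tilde g(\sigma):=(\sigma/i)^{-3/2}g_n(\zeta)
   =\sum_\mu\tilde a_\mu e^{\pi i\mu^2\sigma}. \]
As $\gamma$ runs through $\Gamma$, the matrix $M=\gamma M_0=\smat abcd$ runs
through the elements of $\mathrm{PSL}_2(\Z)$ with $a$ and $c$ odd; we take $c>0$.
The corresponding term of \eqref{eq:poincare}, multiplied by
$(\sigma/i)^{-3/2}$, is
\[ t_M(\sigma):=\frac{\theta_2(\sigma)^3}{\theta(M\sigma)^3}e^{-\pi inM\sigma}
 =\frac{\chi_M}{c^{3/2}}\Big(\frac{\sigma+d/c}i\Big)^{-3/2}
  \exp\Big(\frac{\pi in/c^2}{\sigma+d/c}\Big). \]
Here $\chi_M$ is a constant of modulus $1$, by the invariance of $\Theta$, and
$\chi_{M_0}=(-1)^n$. Since $\theta_2(\sigma+1)=\ee(\frac18)\theta_2(\sigma)$, we
have $t_{MT^k}(\sigma)=\ee(-\frac{3k}8)\,t_M(\sigma+k)$.

Let $P$ be the sum of $t_M$ over all cosets with $c\le3$. These are represented
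by $M_0T^k$ and $\smat{\pm1}03{\pm1}T^k$ with $k$ in $\Z$. Each of the three
families is summed by the identity
\begin{equation}\label{eq:lip}
 \sum_{k\in\Z}\ee(-\tfrac{3k}8)\Big(\frac{\sigma+k}i\Big)^{-3/2}
 e^{\pi iq/(\sigma+k)}
 =\frac2{\sqrt q}\sum_\mu\sinh(2\pi\mu\sqrt q)\,e^{\pi i\mu^2\sigma},\qquad q>0,
\end{equation}
with $q=n/c^2$ and $\sigma$ shifted by $0$ or $\pm\frac13$. To obtain
\eqref{eq:lip}, expand in powers of $q$ and apply the Lipschitz summation formula
\[ \sum_{k\in\Z}\ee(-\tfrac{3k}8)\Big(\frac{\sigma+k}i\Big)^{-p}
   =\frac{2\pi^p}{\Gamma(p)}\sum_\mu\mu^{2p-2}e^{\pi i\mu^2\sigma},\qquad p>1 . \]

We now bound $\tilde g-P$. By Lemma~\ref{lem:main}, for each $\sigma$ there is a
$y$ in $[1/n,2/n]$ with
\[ |\sigma|^{-3/2}|R_y(\zeta)|\ll n^{1/4}\big(|\theta_2(\sigma)|^3+v^{-3/4}\big)
   \ll n^{1/4}(1+v^{-3/2}). \]
The terms of $P$ that are missing from \eqref{eq:poincare} have
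$\im M\sigma\le2/n$. They are therefore $\ll|c\sigma+d|^{-3/2}$, and their sum is
$\ll1+v^{-3/2}$. By \eqref{eq:count}, the sum in \eqref{eq:poincare} has $O(n)$
terms with $c\ge5$, and each is at most $v^{-3/2}e^{\pi n/(25v)}$. Thus
\[ \tilde g(\sigma)-P(\sigma)\ll n(1+v^{-3/2})e^{\pi n/(25v)} . \]
We multiply by $e^{-\pi i\mu^2\sigma}$ and integrate over $0\le\re\sigma\le1$ at
height $v=\sqrt n/(5\mu)$. In view of \eqref{eq:lip}, this gives
\begin{equation}\label{eq:coef}
 (-1)^n\sqrt n\,\tilde a_\mu=e^{2\pi\mu\sqrt n}
 +\sum_\pm\frac{\chi_\pm}{\sqrt3}\,e^{\pm\pi i\mu^2/3}e^{2\pi\mu\sqrt n/3}
 +O\big((n\mu)^{3/2}e^{2\pi\mu\sqrt n/5}\big).
\end{equation}

Finally, $g_n(1+it)=t^{-3/2}\tilde g(i/t)$, and
$\int_0^\infty t^{-3/2}e^{-\pi\mu^2/t-\pi s^2t}dt=e^{-2\pi\mu s}/\mu$ for $s>0$.
So \eqref{eq:laplace} yields the absolutely convergent expansion
\begin{equation}\label{eq:series}
 A(s)=(-1)^n\sqrt n\sum_\mu\tilde a_\mu\frac{e^{-2\pi\mu s}}\mu,\qquad s>\sqrt n .
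\end{equation}
We insert \eqref{eq:coef}. The error terms add up to a function $E$ that is
analytic for $\re s>\sqrt n/5$ and has the stated bound. The lemma follows by
analytic continuation.
\end{proof}

\subsection{Estimates of $\Psi$}
Let $U\ge1/4$ and $U\le u\le2U$. For $k\ge3\sqrt U$, the derivative of
$\varphi_k(u)/2\pi$ with respect to $k$ is monotone and lies in
$[\frac38,\frac12]$. By the first derivative test \cite[Thm.~2.1]{GK}, sums of
$\cos\varphi_k(u)$ over intervals of such $k$ are bounded. Partial summation gives
\begin{equation}\label{eq:trunc}
 \Psi(u)=\sum_{k\le3\sqrt U}\frac{2\cos\varphi_k(u)}{\sqrt k}+O(U^{-1/4}).
\end{equation}
On each residue class of $k$ modulo $8$, the phase $\varphi_k(u)$ is a constant
minus $\pi u/k$ modulo $2\pi$. Hence every exponent pair $(\kappa,\rho)$ gives, by
its definition \cite[\S3.3]{GK},
\begin{equation}\label{eq:pair}
 \sum_{N\le k<N'}\cos\varphi_k(u)\ll(U/N^2)^\kappa N^\rho,\qquad
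 1\le N\le3\sqrt U,\quad N'\le2N .
\end{equation}
For the pair $(\frac12,\frac12)$, this is the second derivative test
\cite[Thm.~2.2]{GK}.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We have $\Phi_\alpha(w)\ll_\eps e^{-\pi\sqrt3\re w}$ for $\re w\ge\eps$, so
\eqref{eq:approx} follows from Lemma~\ref{lem:approx}. In particular,
$A(\sqrt x)=\Phi(w)+O(1)$ for $x\ge n/8$.

If $|x-n|\le\sqrt n$, then $|w|\le1$, and Lemma~\ref{lem:Phi} gives the second
line of \eqref{eq:three}. (This range extends below $n/8$ only for $n=1$, and
there the claim is trivial.) If $x>n+\sqrt n$, then $w\ge\sqrt2-1$. The third
line follows by separating the term $\mu=\sqrt3/2$ in \eqref{eq:series} and using
\eqref{eq:coef}, which also shows that
$\sqrt n\,\tilde a_\mu\ll\mu^{3/2}e^{2\pi\mu\sqrt n}$.

If $n/8\le x<n-\sqrt n$, then $\frac12\le-w\le(n-x)/\sqrt n$, and
$\Phi(w)=\Psi(w^2)+O(1)$ by \eqref{eq:feq}. Splitting \eqref{eq:trunc} dyadically
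and using \eqref{eq:pair}, we get $\Psi(u)\ll u^\kappa$ whenever
$\rho<\frac12+2\kappa$. By \cite[Lem.~1.1]{TY},
\[ \big(\tfrac{4742}{38463}+\eps,\tfrac{35731}{51284}+\eps\big)
   \quad\text{and}\quad\big(\tfrac{18}{199}+\eps,\tfrac{593}{796}+\eps\big) \]
are exponent pairs. Their convex combination with weights $\frac9{16}$ and
$\frac7{16}$ shows that we may take $(\kappa,\rho)=(0.109,0.7179)$.
\end{proof}

\section{Extraneous zeros in $\Delta(x,n)$}\label{sec:zeros}

In this section $n$ is large, and we put $B(u):=A(\sqrt n-\sqrt u)$. The map
$u\mapsto z=(\sqrt n-\sqrt u)^2$ takes the rectangle $3\le\re u\le x$,
$|\im u|\le\log n$ conformally onto $\Delta(x,n)$, since the other choice of sign
would give $\re z>n$. Real points correspond to real points. We must therefore
count the zeros of $B$ in this rectangle. By \eqref{eq:approx} and
\eqref{eq:feq}, with much room to spare,
\begin{equation}\label{eq:BPsi}
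 B(u)=\Psi(u)+O(u^{-1/4}),\qquad 3\le u\le n/4 .
\end{equation}

The first term of $\Psi(u)$ is $2\sin\pi u$, and it dominates after
differentiation.

\begin{lemma}\label{lem:der}
For $2\le\re u\le n/2+2$ and $|\im u|\le\log n$, we have
\[ B'(u)=2\pi\cos\pi u+O(e^{\pi|\im u|/2}),\qquad
   |B''(u)+2\pi^2\sin\pi u|\le\pi^2\cosh(\pi\im u). \]
\end{lemma}

\begin{proof}
With $v:=\frac23\sqrt n-\sqrt u$, Lemmas~\ref{lem:Phi} and \ref{lem:approx} give
\[ B(u)=\Psi(u)+\big(E(\sqrt n-\sqrt u)-\Phi(\sqrt u)\big)
        +\sum_\pm\frac{\chi_\pm}{\sqrt3}\,\Phi_{\pm1/3}(v). \]
The terms of $\Psi$ with $k\ge2$ contribute $O(e^{\pi|\im u|/2})$ to $B'$. Since
$\sum_{k\ge2}k^{-5/2}<0.342$, they contribute at most $0.7\pi^2\cosh(\pi\im u)$
to $|B''|$. On the disc of radius $1$ about $u$, the bracket has modulus at most
$\Phi(1)+o(1)<0.01$, so its first two derivatives are at most $0.02$.

It remains to treat $\Phi_\alpha(v)$ for $\alpha=\pm\frac13$. If $|u|\le n/4$,
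then $\re v\ge\sqrt n/6$, and its first two derivatives with respect to $u$ are
$o(1)$. If $|u|>n/4$, then $\im v$, $v'$, and $v''$ are all $o(1)$. As
$\Phi_\alpha'$ and $\Phi_\alpha''$ are bounded for $\re v\ge0$, $|\im v|\le1$, the
same conclusion holds when $\re v\ge0$.

When $\re v<0$, we write $\Phi_\alpha(v)=\Psi_\alpha(v^2)-\Phi_\alpha(-v)$ and
treat the last term as before. Now $\re\sqrt u>\frac23\sqrt n$ and
$|v|\le(\frac1{\sqrt2}-\frac23)\sqrt n+o(1)$, so $|v|\le\frac1{16}\re\sqrt u$.
It follows that
\[ |(v^2)'|=|v/\sqrt u|\le\tfrac1{16},\qquad (v^2)''=o(1),\qquad
   |\im v^2|\le\tfrac1{16}|\im u| . \]
In the series $\Psi_\alpha$ we have $|\beta|\ge\frac13$ and
$\sum|\beta|^{-5/2}<21$. In particular,
$|e^{\pi iv^2/\beta}|\le e^{\pi|\im u|/2}\le2\cosh(\pi\im u)$. So the two
functions $\Psi_{\pm1/3}(v^2)$ contribute $O(e^{\pi|\im u|/2})$ to $B'$, and at
most
\[ \big(\tfrac2{\sqrt3}\cdot\tfrac{21}{256}\cdot2+o(1)\big)\pi^2\cosh(\pi\im u)
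   <0.2\pi^2\cosh(\pi\im u) \]
to $|B''|$. Adding up proves the lemma.
\end{proof}

\subsection{The total number of zeros}
Item (i) is the case $t_1=3$ of the next lemma.

\begin{lemma}\label{lem:count}
For $3\le t_1\le t_2\le n/2$, the function $B$ has $t_2-t_1+O(1)$ zeros with
$t_1\le\re u\le t_2$ and $|\im u|\le\log n$.
\end{lemma}

\begin{proof}
Call $t$ good if $|\sin\pi t|\ge1/\sqrt2$ and $B$ has no zero on the segment
$\re u=t$, $|\im u|\le\log n$. Every unit interval in $[2,n/2+2]$ contains a good
point, so it suffices to treat good $t_1<t_2$ in this range.

On a vertical side, Lemma~\ref{lem:der} shows that $\re B''\ne0$. Hence $\re B$
is strictly convex or concave there and vanishes at most twice, so $\arg B$
changes by at most $3\pi$. On the horizontal sides $|\sin\pi u|\asymp n^\pi$.
Integrating the estimate for $B'$ from the point $3$, where $B$ is bounded by
\eqref{eq:BPsi}, we find there that
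\[ B(u)=2\sin\pi u+O(n^{1+\pi/2})=(2+o(1))\sin\pi u . \]
Each horizontal side thus adds $\pi(t_2-t_1)+o(1)$ to $\arg B$. The argument
principle completes the proof.
\end{proof}

\subsection{Real zeros}
\begin{proof}[Proof of item (ii) of Theorem~\ref{thm:zeros}]
By Lemma~\ref{lem:der}, $|B''|\ge4$ on the intervals $[k+\frac14,k+\frac34]$, $k$
an integer. On the first third of such an interval we therefore have
$|B(u)-2B(u+\frac16)+B(u+\frac13)|\ge\frac19$, so the integral of $|B|$ over the
interval is $\gg1$. Put $U=x/4$. If $L\ge4$ and $B$ has no zero in
$[u-L,u+L]\subset[U,2U]$, then it follows that
\begin{equation}\label{eq:mean}
 \frac1{L^2}\Big|\int_{-L}^L(L-|t|)B(u+t)\,dt\Big|\gg1 .
\end{equation}
On the other hand, \eqref{eq:BPsi} and \eqref{eq:trunc} show that
$B=H''+O(U^{-1/4})$ on $[U,2U]$, where
\[ H(u):=-\frac2{\pi^2}\sum_{k\le3\sqrt U}k^{3/2}\cos\varphi_k(u). \]
By \eqref{eq:pair} with $\kappa=\rho=\frac12$, the block $N\le k<2N$ of this sum
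is $\ll N\sqrt U$, whence $H\ll U$. The left-hand side of \eqref{eq:mean} is
therefore
\[ L^{-2}\,|H(u+L)-2H(u)+H(u-L)|+O(U^{-1/4})\ll UL^{-2}+U^{-1/4}. \]
This contradicts \eqref{eq:mean} if $L=C\sqrt U$ and the constants $C$ and $x_0$
are large. So every subinterval of $[U,2U]$ of length $2C\sqrt U$ contains a zero.
\end{proof}

\subsection{Nonreal zeros}
\begin{proof}[Proof of item (iii) of Theorem~\ref{thm:zeros}]
Choose an absolute constant $C$ such that $|B'|\le C$ on $[3,n/2]$,
$|B-\Psi|\le C$ on $[3,n/4]$, and every rectangle of width $C$ in
Lemma~\ref{lem:count} contains a zero. Let $D:=C^2+C$. If $3\le u\le x/2$ and
$|\Psi(u)|>D$, then $B$ does not vanish on $[u,u+C]$, so it has a nonreal zero
with real part in this interval. It is thus enough to show that the set
$\{u\in\R:|\Psi(u)|>D\}$, which does not depend on $n$, has bounded gaps.

For fixed real $h$, the series
\[ \Psi(u+h)-\Psi(u)
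   =\sum_{k\ge1}\frac4{\sqrt k}\,\sin\frac{\pi h}{2k}\,\sin\varphi_k(u+h/2) \]
converges absolutely and uniformly for $u$ in $\R$. Its mean square is
$\sum_k\frac8k\sin^2\frac{\pi h}{2k}$. This is an unbounded function of $h$,
because its $k$th term has mean value $4/k$. Hence there are $h$ and $u_0$ with
$|\Psi(u_0+h)-\Psi(u_0)|>2D+1$. The series is uniformly within $\frac12$ of one of
its partial sums, and these are periodic. Therefore $|\Psi(u+h)-\Psi(u)|>2D$ on a
two-sided arithmetic progression through $u_0$. For each such $u$, either
$|\Psi(u)|$ or $|\Psi(u+h)|$ exceeds $D$.
\end{proof}

\section{Small arguments and extraneous zeros close to $0$}\label{sec:small}

\subsection{The Poincar\'e sum on the semicircle}
The weight $W$ of Lemma~\ref{lem:main} is bounded on $\cC$, since
$\theta(\zeta)\to0$ and $\ell(J(\zeta))\asymp1/\im\zeta$ as $\zeta\to\pm1$ along
$\cC$. Fix $z$ and $1/n\le Y\le1$. By \eqref{eq:circle}, Lemma~\ref{lem:main}, and
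Fubini's theorem, there is a $y$ in $[Y,Y+1/n]$ such that
\begin{equation}\label{eq:sumV}
 f_n(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}V_\gamma
 +O\Big(nY^{3/4}e^{\pi nY}\int_\cC|e^{\pi iz\zeta}|\,|d\zeta|\Big),
\end{equation}
where $V_\gamma$ is the integral of $\frac12p_\gamma(\zeta)e^{\pi iz\zeta}$ over
the part of $\cC$ on which $\im\gamma\zeta>y$.

Let $\gamma=\smat abcd$, $j=\big||c|-|d|\big|$, and $k=|c|+|d|$. Then
$1\le j\le k$, and each pair $(j,k)$ belongs to at most four cosets. The image
$\gamma\cC$ is a semicircle of radius $1/(jk)$, so we need only consider cosets
with $jk<1/y\le n$. We substitute $\tau=\gamma\zeta$ in $V_\gamma$ and replace the
arc of $\gamma\cC$ above height $y$ by its horizontal chord $I_\gamma$. With
$\zeta=\gamma^{-1}\tau$, this gives
\begin{equation}\label{eq:V}
 V_\gamma\ll e^{\pi nY}\int_{I_\gamma}|c\tau-a|^{-1/2}\,|e^{\pi iz\zeta}|\,|d\tau|,
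 \qquad |c\tau-a|^{-1/2}=\Big(\frac{\im\zeta}y\Big)^{1/4}.
\end{equation}
The semicircle $\gamma\cC$ separates $I_\gamma$ from $\infty$, and
$\gamma^{-1}\infty=-d/c$. Consequently,
\begin{equation}\label{eq:inside}
 |\zeta|\le1\quad\text{for $\tau$ in $I_\gamma$, if }|d|>|c| .
\end{equation}

We also have
\begin{equation}\label{eq:lengths}
 \sum_\gamma|I_\gamma|\ll1+\log^2n,\qquad
 \sum_\gamma\int_{I_\gamma}|c\tau-a|^{-1/2}|d\tau|\ll n^{1/4}(1+\log^2n).
\end{equation}
The first bound, a counterpart of \cite[Prop.~6.7]{BRS}, holds because
$|I_\gamma|\le2/(jk)$. Together with \eqref{eq:inside}, it takes care of the
cosets with $|d|>|c|$ in the second sum. If $|d|<|c|$, then $|c|>k/2$, and the
integral is $\ll(|I_\gamma|/|c|)^{1/2}\ll j^{-1/2}k^{-1}$. Summing this over
$j\le\sqrt n$ and $k\le n$ gives the second bound.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $z=x$ and $Y=1/n$. The error term in \eqref{eq:sumV} is
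$\ll n^{1/4}/(1+x)$. For $x\le1$, use \eqref{eq:V} and the second bound in
\eqref{eq:lengths}. For $x>1$, we note as in \cite{BBRSS} that
$t^{1/4}e^{-\pi xt}\ll x^{-1/4}$ for all $t>0$. The integrand in \eqref{eq:V} is
thus $\ll(n/x)^{1/4}$, and the first bound in \eqref{eq:lengths} applies.
\end{proof}

\subsection{Extraneous zeros close to $0$}
Away from the positive axis, the term $V_S$ dominates.

\begin{lemma}\label{lem:cos}
For $s=\xi+i\eta$ with $|s|\le\sqrt n/2$, we have
\[ f_n(s^2)=\frac{\cos(2\pi\sqrt n\,s)}{\sqrt n}
   +O\big(n\,e^{\pi|\eta|(\sqrt n+2|\xi|)}\big). \]
\end{lemma}

\begin{proof}
Take $z=s^2$ and $Y=\max(1/n,|\eta|/(2\sqrt n))$, so that
$e^{\pi nY}\ll e^{\pi\sqrt n|\eta|/2}$. We claim that
\begin{equation}\label{eq:exp}
 |e^{\pi iz\zeta}|\le e^{2\pi|\xi\eta|+\pi\sqrt n|\eta|/2}
\end{equation}
on $\cC$, and on $\gamma^{-1}I_\gamma$ for every coset except that of $S$.

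If $|\zeta|\le1$, then $-\im(z\zeta)\le2|\xi\eta|+\eta^2$, and
$\eta^2\le\sqrt n|\eta|/2$. By \eqref{eq:inside}, this leaves the cosets with
$|d|<|c|$ and $|c|\ge2$. For these, $\zeta=-d/c-1/(c^2\tau')$ with
$\tau'=\tau-a/c$. Since $\im\tau'=y$, the point $1/\tau'$ lies on the circle of
radius $1/(2y)$ about $-i/(2y)$. Hence
$\im(z/\tau')\le(|z|-\re z)/(2y)=\eta^2/y$, and
\[ -\im(z\zeta)\le2|\xi\eta|+\eta^2/(4y)\le2|\xi\eta|+\sqrt n|\eta|/2 . \]
This proves \eqref{eq:exp}. By \eqref{eq:sumV}, \eqref{eq:V}, and
\eqref{eq:lengths}, the difference $f_n(z)-V_S$ is within the stated error.

The substitution $\tau=-1/\zeta$ gives
\[ V_S=\frac12\int(\tau/i)^{-1/2}e^{-\pi in\tau-\pi iz/\tau}d\tau, \]
taken from left to right over the part of $\cC$ above height $y$. By
\eqref{eq:exp}, we may add the rest of $\cC$ to the path. We may also add the rays
$\tau=\pm1-it$, $t\ge0$, on which the integrand is at most
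$e^{2\pi|\xi\eta|-3\pi nt/4}$. The result is a Hankel contour in the variable
$\tau/i$. Expanding $e^{-\pi iz/\tau}$ and using Hankel's formula for the
reciprocal gamma function, we find that the completed integral is
\[ \sqrt{\frac\pi n}\,\sum_{k\ge0}\frac{(-\pi^2nz)^k}{k!\,\Gamma(k+\frac12)}
   =\frac{\cos(2\pi\sqrt n\,s)}{\sqrt n}. \qedhere \]
\end{proof}

\begin{proof}[Proof of item (iv) of Theorem~\ref{thm:zeros}]
Let $G(s):=\sqrt n\,f_n(s^2)$ and $\delta:=10n^{-1/2}\log n$. By
Lemma~\ref{lem:cos},
\begin{equation}\label{eq:G}
 G(s)=\big(1+O(n^{3/2-\pi})\big)\cos(2\pi\sqrt n\,s),\qquad
 |s|\le0.45\sqrt n,\quad|\eta|\ge\delta .
\end{equation}
We first show that, for $0<X\le0.4\sqrt n$, the function $G$ has
$4\sqrt n\,X+O(\log n)$ zeros with $|\xi|\le X$ and $|\eta|\le\delta$. Increasing
$X$ slightly, we may assume that there are none on the boundary. By \eqref{eq:G},
the horizontal sides change $\arg G$ by $8\pi\sqrt n\,X+o(1)$ in total. For the
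vertical sides we use Backlund's device \cite[\S9.4]{Ti}. The entire function
\[ \psi(t):=\frac{G(X+it)}{G(X+i\delta)}+\frac{G(X-it)}{G(X-i\delta)} \]
satisfies $\psi(\delta)=2$, and $|\psi(t)|\le n^{O(1)}$ for
$|t-\delta|\le4\delta$ by Lemma~\ref{lem:cos} and \eqref{eq:G}. By Jensen's
formula, it has $O(\log n)$ zeros in $[-\delta,\delta]$. For real $t$, $\psi(t)$
is twice the real part of $G(X+it)/G(X+i\delta)$. Hence $\arg G$ changes by
$O(\log n)$ along the right side and, since $G$ is even, along the left side as
well. This proves the count.

Now let $z=s^2$ be a zero of $f_n$ with $0\le\re z\le r$ and $|\im z|\le r$. Then
$|s|<0.45\sqrt n$, so \eqref{eq:G} forces $|\eta|<\delta$, and hence
$|\xi|\le\sqrt r+\delta$. Conversely, $s^2$ lies in this rectangle whenever
$\delta\le|\xi|\le\sqrt r$ and $|\eta|\le\delta$. The map $s\mapsto s^2$ has degree
two, and $\sqrt n\,\delta\ll\log n$. So $f_n$ has $2\sqrt{rn}+O(\log n)$ zeros in
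the rectangle. Division by $\sin\pi z$ removes $r+O(1)$ of them.
\end{proof}

\end{document}
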